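\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,url}

\newtheorem*{thmMain}{Main Theorem}
\newtheorem*{thmIntro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}

\def\Q{\mathbb Q}
\def\P{\mathbb P}
\def\CI{\mathcal I}
\def\kk{\kappa^\kappa}
\def\mfb{\mathfrak b}
\def\mfd{\mathfrak d}
\def\hook{\upharpoonright}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}

\title{Eventual Capture without Ultrapowers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benhamou and Switzer proved that $\mfb_\kappa(\in^*)=\kappa^+$ and
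$\mfd_\kappa(\in^*)=\mfd_{\id^+}(\in^*)=2^\kappa$ at every measurable cardinal
$\kappa$. We derive these equalities, and their bounds for wider slaloms, from
one elementary counting lemma. For slaloms of width $\id$ the count also works
at an ineffable cardinal, which answers questions from their paper. We then
reprove the optimality of their theorem without lifting any embedding, by means
of a directed closed version of localization forcing.
\end{abstract}

\maketitle

\section{Introduction}

A slalom assigns a small set to each coordinate, and it captures a function if
the values of the function eventually lie in these sets. Bartoszy\'nski
\cite{Bar84,Bar87} showed that on $\omega$ the bounding and dominating numbers
of this relation are the additivity and the cofinality of the null ideal.
Brendle, Brooke-Taylor, Friedman and Montoya \cite{BBFM} carried the two numbers
over to an inaccessible $\kappa$. There the width $h$ of the slaloms matters:
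they separated two cardinals of the form $\mfd_h(\in^*)$, and van der Vlugt
\cite{vdV} separated many at once. More recent work on higher slaloms includes
\cite{MSRV,Ros}.

Benhamou and Switzer \cite{BS} discovered that measurability decides these
cardinals for narrow slaloms. Write $\id^{+\xi}$ for the function
$\alpha\mapsto\alpha^{+\xi}$, which maps $\kappa$ into $\kappa$ exactly when
$\xi<\kappa$. Our aim is a simpler proof of their central result.

\begin{thmMain}[Benhamou--Switzer]
If $\kappa$ is measurable, then
\[
\mfb_\kappa(\in^*)=\kappa^+\qquad\text{and}\qquad
\mfd_\kappa(\in^*)=\mfd_{\id^+}(\in^*)=2^\kappa .
\]
Furthermore, for all $\xi<\kappa$ we have
$\mfb_{\id^{+\xi}}(\in^*)\leq\kappa^{+\xi+1}$, and
$\mfd_{\id^{+\xi}}(\in^*)=2^\kappa$ unless $2^\kappa\leq\kappa^{+\xi}$.
\end{thmMain}

The proof in \cite[\S3]{BS}, the only one we know of, takes place in a normal
ultrapower. For width $\id$ it is short, but it relies on {\L}o\'s's theorem,
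the closure of the ultrapower under $\kappa$-sequences and the value of
$|j_U(\kappa)|$, and it treats $\mfb$ and $\mfd$ separately. Larger widths,
$\id^+$ included, go through a second argument, which relates the invariants to
reduced products and then passes to prime ideals and to the ultrapower.

We use none of this. There are $2^\kappa$ eventually different functions, and
an $\id^{+\xi}$-slalom captures at most $\kappa^{+\xi}$ of them. Every clause of
the theorem can be read off from these two statements. The second one comes
straight from the definition of a normal measure, by the classical method of
counting almost disjoint functions of Erd\H{o}s, Hajnal and Milner \cite{EHM},
familiar from the Baumgartner--Prikry proof of Silver's theorem \cite{BP}. As in
\cite{BS}, the bounded ideal can be replaced by any larger ideal disjoint from a
normal measure.

Seen in this way, the case of width $\id$ is a relative of the theorem of Jensen
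and Kunen \cite{JK} that an ineffable cardinal carries no slim Kurepa tree.
Their argument lets us dispense with the measure too.

\begin{thmIntro}
If $\kappa$ is ineffable, then $\mfb_\kappa(\in^*)=\kappa^+$ and
$\mfd_\kappa(\in^*)=2^\kappa$.
\end{thmIntro}

In \cite{BS} the first equality is obtained for completely ineffable cardinals,
using a generic ultrapower. It is asked there whether it holds at ineffable
cardinals, and whether the second follows from complete ineffability, or from
any large cardinal property below measurability. The answers are all positive.

Benhamou and Switzer also showed that the widths in the three equalities of the
Main Theorem cannot be increased beyond $\id$ for $\mfb$ and $\id^+$ for $\mfd$.
This gave the first model of $\mfb_h(\in^*)<\mfb_{h'}(\in^*)$, settling
\cite[Question 71]{BBFM}.

\begin{thmIntro}[Benhamou--Switzer]
If $\kappa$ is supercompact, then each of $\mfb_{\id^+}(\in^*)>\kappa^+$ and
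$\mfd_{\id^{++}}(\in^*)<2^\kappa$ holds in some forcing extension in which
$\kappa$ is supercompact.
\end{thmIntro}

Here the saving is larger. Localization forcing is not directed closed, so
\cite[\S4]{BS} sets up a special preparation and lifts embeddings through it,
constructing generic filters and master conditions. We show that under the
relevant cardinal arithmetic a small change in the definition makes the forcing
${<}\kappa$-directed closed. Laver's indestructibility theorem then applies as
it stands.

Section~\ref{sec:prelim} fixes the definitions. The Main Theorem and the result
on ineffable cardinals are proved in \S\ref{sec:zfc}, and the consistency
results in \S\ref{sec:forcing}. No result of \cite{BS} is assumed. For
background and notation see \cite{Jech}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\kappa$ is strongly inaccessible and $\xi<\kappa$. We read
$\alpha^{+\xi}$ as $(|\alpha|+\aleph_0)^{+\xi}$, so that widths are infinite,
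and $h$ always denotes a function $\id^{+\xi}$. The letter $\CI$ stands for a
proper ideal on $\kappa$ containing the bounded sets.

\begin{definition}
An \emph{$h$-slalom} is a function $\varphi:\kappa\to P(\kappa)$ with
$|\varphi(\alpha)|\leq h(\alpha)$ for all $\alpha$. It \emph{captures}
$f\in\kk$ modulo $\CI$, written $f\in^\CI\varphi$, if
$\{\alpha\mid f(\alpha)\notin\varphi(\alpha)\}\in\CI$.
\begin{enumerate}
\item $\mfb_h(\in^\CI)$ is the least size of a subset of $\kk$ whose members are
not all captured by one $h$-slalom.
\item $\mfd_h(\in^\CI)$ is the least number of $h$-slaloms which between them
capture every member of $\kk$.
\end{enumerate}
For the bounded ideal we write $\in^*$, and for $\xi=0$ we use the subscript
$\kappa$.
\end{definition}

Demanding $|\varphi(\alpha)|=h(\alpha)$, as in \cite{BS}, gives the same
cardinals, since slaloms can be enlarged. The next two facts are well known, and
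both appear in \cite{BS}.

\begin{fact}\label{fact:bounds}
$\kappa^+\leq\mfb_h(\in^\CI)\leq\mfd_h(\in^\CI)\leq2^\kappa$.
\end{fact}

\begin{proof}
Any functions $f_i$, $i<\kappa$, are captured by
$\alpha\mapsto\{f_i(\alpha)\mid i<\alpha\}$. This gives the outer inequalities.
For the middle one let $g_\varphi(\alpha)=\sup\varphi(\alpha)+1$. We cannot have
both $g_\psi\in^\CI\varphi$ and $g_\varphi\in^\CI\psi$. So if the slaloms in
$\mathcal A$ capture every function, no $\psi$ captures all of
$\{g_\varphi\mid\varphi\in\mathcal A\}$.
\end{proof}

A family $E\subseteq\kk$ is \emph{eventually different} if any two distinct
members of $E$ agree only on a bounded set. Fix an injection
$c:[\kappa]^{<\kappa}\to\kappa$, and for $X\subseteq\kappa$ put
$f_X(\alpha)=c(X\cap\alpha)$. If $X\neq Y$, then $f_X$ and $f_Y$ differ
everywhere above $\min(X\mathbin{\triangle}Y)$. Hence:

\begin{fact}\label{fact:ed}
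$\{f_X\mid X\subseteq\kappa\}$ is an eventually different family of size
$2^\kappa$.
\end{fact}

\section{Counting at large cardinals}\label{sec:zfc}

A measurable cardinal $\kappa$ carries a \emph{normal measure}: a nonprincipal
$\kappa$-complete ultrafilter $U$ such that every function which is regressive
on a set in $U$ is constant on a set in $U$. Below, ``almost everywhere'' refers
to $U$. The three equalities of the Main Theorem need only the cases $\xi=0,1$
of the following lemma.

\begin{lemma}\label{lem:count}
Let $U$ be a normal measure on $\kappa$, let $\varphi$ be an
$\id^{+\xi}$-slalom, and let $E$ be an eventually different family such that
each $f\in E$ satisfies $f(\alpha)\in\varphi(\alpha)$ almost everywhere. Then
$|E|\leq\kappa^{+\xi}$.
\end{lemma}

\begin{proof}
List each $\varphi(\alpha)$ in order type at most $\alpha^{+\xi}$. For $f\in E$
let $\bar f(\alpha)<\alpha^{+\xi}$ be the position of $f(\alpha)$ in this list,
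or $0$ if it does not occur. If $f\neq g$, then $\bar f$ and $\bar g$ differ
almost everywhere. We argue by induction on $\xi$.

If $\xi=0$, each $\bar f$ is regressive on $\kappa\setminus\omega$, hence
constant almost everywhere. Distinct members of $E$ give distinct constants, so
$|E|\leq\kappa$.

If $\xi=\eta+1$, order $E$ linearly by putting $f\prec g$ when $\bar f<\bar g$
almost everywhere. The first $\bar g(\alpha)$ entries of each $\varphi(\alpha)$
form an $\id^{+\eta}$-slalom, which captures every $f\prec g$ almost everywhere.
So each $g$ has at most $\kappa^{+\eta}$ predecessors. A well-ordered cofinal
subset of $E$ therefore has order type at most $\kappa^{+\eta+1}$, and
$|E|\leq\kappa^{+\eta+1}\cdot\kappa^{+\eta}=\kappa^{+\xi}$.

If $\xi$ is a limit, $\kappa$-completeness gives each $f\in E$ an $\eta<\xi$
with $\bar f(\alpha)<\alpha^{+\eta}$ almost everywhere. By the inductive
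hypothesis for the first $\alpha^{+\eta}$ entries of each $\varphi(\alpha)$, a
given $\eta$ serves at most $\kappa^{+\eta}$ functions. Thus
$|E|\leq\kappa^{+\xi}$.
\end{proof}

The Main Theorem is the next statement for the bounded ideal. The nonstationary
ideal satisfies the hypothesis as well.

\begin{theorem}\label{thm:main}
Suppose that $\CI$ is disjoint from some normal measure on $\kappa$. Then for
all $\xi<\kappa$,
\[
\mfb_{\id^{+\xi}}(\in^\CI)\leq\kappa^{+\xi+1}\qquad\text{and}\qquad
2^\kappa\leq\mfd_{\id^{+\xi}}(\in^\CI)\cdot\kappa^{+\xi}.
\]
In particular, $\mfb_\kappa(\in^\CI)=\kappa^+$, and
$\mfd_{\id^{+\xi}}(\in^\CI)=2^\kappa$ whenever $\xi\leq1$ or
$\kappa^{+\xi}<2^\kappa$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:count}, an $\id^{+\xi}$-slalom captures at most
$\kappa^{+\xi}$ of the $2^\kappa$ functions $f_X$. This gives the second
inequality. Any $\kappa^{+\xi+1}$ of these functions witness the first, and if
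there are not that many, it holds by Fact~\ref{fact:bounds}. The last sentence
follows because both invariants lie between $\kappa^+$ and $2^\kappa$.
\end{proof}

\begin{remark}
In the language of \cite{BS}, Lemma~\ref{lem:count} corresponds to the estimate
$|[\varphi]_U|\leq\kappa^{+\xi}$, so both proofs rest on a count modulo $U$. The
difference is that the estimate is obtained directly, and that the single family
$\{f_X\mid X\subseteq\kappa\}$, which does not depend on $U$, takes the place of
the ordinals of the ultrapower. This is what allows us to weaken the hypothesis.
\end{remark}

Recall that $\kappa$ is \emph{ineffable} if for every sequence of sets
$A_\alpha\subseteq\alpha$, $\alpha<\kappa$, there is $A\subseteq\kappa$ with
$A\cap\alpha=A_\alpha$ for stationarily many $\alpha$. The same then holds for
subsets of $\alpha\times\alpha$, because a bijection
$\kappa\times\kappa\to\kappa$ maps $\alpha\times\alpha$ onto $\alpha$ for club
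many $\alpha$. Ineffable cardinals are inaccessible, and completely ineffable
cardinals are ineffable. The following proof adapts the argument of Jensen and
Kunen \cite{JK} on Kurepa trees, for which see also \cite{Rinot}.

\begin{theorem}\label{thm:ineffable}
Suppose that $\kappa$ is ineffable and $\CI$ is the bounded or the nonstationary
ideal. Then $\mfb_\kappa(\in^\CI)=\kappa^+$ and
$\mfd_\kappa(\in^\CI)=2^\kappa$.
\end{theorem}

\begin{proof}
As before, it suffices to show that an $\id$-slalom $\varphi$ captures at most
$\kappa$ of the functions $f_X$. For infinite $\alpha$ choose
$R_\alpha\subseteq\alpha\times\alpha$ such that every $x\subseteq\alpha$ with
$c(x)\in\varphi(\alpha)$ is one of the sections
$R_\alpha[i]=\{\beta\mid(i,\beta)\in R_\alpha\}$, $i<\alpha$. Take
$R\subseteq\kappa\times\kappa$ with $R\cap(\alpha\times\alpha)=R_\alpha$ for
stationarily many $\alpha$. If $f_X\in^\CI\varphi$, then for stationarily many
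$\alpha$ there is $i<\alpha$ with $X\cap\alpha=R[i]\cap\alpha$. By Fodor's lemma
one $i$ works for unboundedly many $\alpha$. So $X$ is one of the sets $R[i]$,
$i<\kappa$.
\end{proof}

\section{Directed closed localization forcing and large cardinals}
\label{sec:forcing}

This section concerns optimality and is not needed for the Main Theorem. Fix
$h=\id^{+\xi}$. A condition in localization forcing \cite[Definition 50]{BBFM},
\cite[\S4]{BS} amounts to an initial segment of a slalom, of length $\gamma$
say, and a promise to capture some $h(\gamma)$ functions from there on. Directed
closure fails because a directed union of promises can be too large. We replace
the bound on the size of a promise by a stronger requirement which concerns only
its finite subsets, and so survives directed unions. For a different way around
a failure of directed closure, which strengthens the indestructibility instead,
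see K\"onig \cite{Konig}.

\subsection{The Forcing Notion $\Q_\rho$}

Given $\rho:[F]^{<\omega}\to\kappa$ and $\gamma<\kappa$, call $a\subseteq F$
\emph{$\gamma$-small} if $\rho(s)\leq\gamma$ for all finite $s\subseteq a$. The
next lemma uses the stepping-up argument behind Kuratowski's characterization of
the alephs \cite{Kur}.

\begin{lemma}\label{lem:rho}
If $|F|\leq\kappa^{+\xi}$, there is $\rho:[F]^{<\omega}\to\kappa$ with
$\rho(\emptyset)=0$ such that for all $\gamma<\kappa$, every $\gamma$-small set
has size at most $\gamma^{+\xi}$.
\end{lemma}

\begin{proof}
We use induction on $\xi$, and may assume that $F=\kappa^{+\xi}$. For $\xi=0$
let $\rho(s)=\sup s$, so that $\gamma$-small sets are contained in $\gamma+1$.

Let $\xi=\eta+1$. Each $\beta\in F$ has size at most $\kappa^{+\eta}$, so the
inductive hypothesis provides a function $\rho_\beta$ on $[\beta]^{<\omega}$.
Put $\rho(s\cup\{\beta\})=\rho_\beta(s)$ for finite $s\subseteq\beta$. If $a$ is
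$\gamma$-small and $\beta\in a$, then $a\cap\beta$ is $\gamma$-small for
$\rho_\beta$, so $|a\cap\beta|\leq\gamma^{+\eta}$. Hence
$|a|\leq\gamma^{+\eta+1}$.

For limit $\xi$, take a function $\rho^\eta$ for each $\kappa^{+\eta}$,
$\eta<\xi$, and put $\rho(s)=\sup_{\eta<\xi}\rho^\eta(s\cap\kappa^{+\eta})$.
This is below $\kappa$ since $\xi<\kappa$. If $a$ is $\gamma$-small, then
$|a\cap\kappa^{+\eta}|\leq\gamma^{+\eta}$ for all $\eta<\xi$, so
$|a|\leq\gamma^{+\xi}$.
\end{proof}

A \emph{stem} is the restriction of an $h$-slalom to an ordinal below $\kappa$.
There are $\kappa$ stems, and ${<}\kappa$-closed forcing adds no new ones.

\begin{definition}
Assume $2^\kappa\leq\kappa^{+\xi}$, and let $\rho$ be given by
Lemma~\ref{lem:rho} for $F=\kk$. The conditions of $\Q_\rho$ are the pairs
$(\sigma,a)$ where $\sigma$ is a stem and $a\subseteq\kk$ is
$\dom(\sigma)$-small. We let $(\tau,b)\leq(\sigma,a)$ if $\tau\supseteq\sigma$,
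$b\supseteq a$, and $f(\alpha)\in\tau(\alpha)$ for all $f\in a$ and
$\alpha\in\dom(\tau)\setminus\dom(\sigma)$.
\end{definition}

A set of conditions is \emph{directed} if any two of its members have a common
extension in the set. A forcing is \emph{${<}\kappa$-directed closed} if every
directed set of size less than $\kappa$ has a lower bound.

\begin{proposition}\label{prop:Q}
The forcing $\Q_\rho$ has the following properties.
\begin{enumerate}
\item If $\{(\sigma_i,a_i)\mid i\in I\}$ is directed and $0<|I|<\kappa$, then
its \emph{union} $(\bigcup_i\sigma_i,\bigcup_ia_i)$ is a lower bound for it.
\item Any two conditions with the same stem are compatible.
\item The union of the stems in a generic filter is an $h$-slalom $\varphi$ with
$f\in^*\varphi$ for all $f\in\kk$ of the ground model.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $(\sigma,a)$ be the union. By directedness and the regularity of
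$\kappa$, $\sigma$ is a stem. A finite $s\subseteq a$ is contained in a single
$a_i$, so $\rho(s)\leq\dom(\sigma_i)\leq\dom(\sigma)$. Thus $(\sigma,a)$ is a
condition. Given $f\in a_i$ and $\alpha\in\dom(\sigma)\setminus\dom(\sigma_i)$,
pick $(\sigma_k,a_k)\leq(\sigma_i,a_i)$ with $\alpha\in\dom(\sigma_k)$. Then
$f(\alpha)\in\sigma_k(\alpha)=\sigma(\alpha)$.

For (2) and (3), let $\sigma$ be a stem with domain $\gamma$, and let
$b\subseteq\kk$ have size at most $h(\gamma)$. As $b$ has fewer than $\kappa$
finite subsets, it is $\delta$-small for all large enough
$\delta\in[\gamma,\kappa)$. For any such $\delta$, extend $\sigma$ to a stem
$\tau$ by setting $\tau(\alpha)=\{f(\alpha)\mid f\in b\}$ for
$\gamma\leq\alpha<\delta$. Then $(\tau,b)$ is a condition, and it extends every
condition $(\sigma,a)$ with $a\subseteq b$.

Now every condition $(\sigma,a)$ has $|a|\leq h(\gamma)$, by the choice of
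$\rho$. So we may take $b=a\cup a'$ to get a common extension of $(\sigma,a)$
and $(\sigma,a')$, proving (2). Taking $b=a\cup\{f\}$ shows that densely many
conditions promise to capture a given $f$ and have a stem longer than a given
ordinal below $\kappa$. This proves (3).
\end{proof}

\subsection{Iteration and Consistency Results}

The iteration is the usual one, as in \cite[Proposition 52]{BBFM} and
\cite[\S4]{BS}. We include the verification.

\begin{theorem}\label{thm:iteration}
Suppose that $\mu=2^\kappa\leq\kappa^{+\xi}$ and that $\lambda$ is regular with
$\kappa<\lambda\leq\mu^+$. Then some ${<}\kappa$-directed closed,
$\kappa^+$-c.c.\ forcing makes $\mfb_h(\in^*)=\mfd_h(\in^*)=\lambda$ and
$2^\kappa=\mu\cdot\lambda$.
\end{theorem}

\begin{proof}
Let $\langle\P_\beta\mid\beta\leq\lambda\rangle$ be the ${<}\kappa$-support
iteration which at each stage forces with some $\Q_\rho$ of the current model.
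We identify names which are forced to be equal. We check by induction that
$\P_\beta$ is ${<}\kappa$-directed closed and $\kappa^+$-c.c., and has size at
most $\nu=\max\{\mu,|\beta|\}$. It then preserves cofinalities and the
inaccessibility of $\kappa$, and forces $\mu\leq2^\kappa\leq\nu$, since
$\nu^\kappa=\nu$. For $\beta<\lambda$ we have $\nu=\mu$, so the next iterand is
defined.

\smallskip
\noindent\emph{Closure.} Let $D\subseteq\P_\beta$ be directed and of size less
than $\kappa$. Define $r$ recursively on $\bigcup_{p\in D}\supp(p)$. If
$r\hook\alpha$ extends $p\hook\alpha$ for all $p\in D$, it forces
$\{p(\alpha)\mid p\in D\}$ to be directed, and we let $r(\alpha)$ name a
condition which $r\hook\alpha$ forces to be its union. By
Proposition~\ref{prop:Q}(1), $r$ is a lower bound for $D$.

\smallskip
\noindent\emph{Chain condition.} Call $p$ \emph{determined} if $p\hook\alpha$
decides the stem of $p(\alpha)$ for all $\alpha\in\supp(p)$. Given $p_0$, use
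closure to choose $p_{n+1}\leq p_n$, for $n<\omega$, such that
$p_{n+1}\hook\alpha$ decides the stem of $p_n(\alpha)$ for all
$\alpha\in\supp(p_n)$. The lower bound of the $p_n$ constructed above is
determined, so determined conditions are dense. By the $\Delta$-system lemma and
$\kappa^{<\kappa}=\kappa$, among any $\kappa^+$ determined conditions there are
two with the same stems on their common support.
Proposition~\ref{prop:Q}(2), applied recursively at each coordinate, gives them
a common extension.

\smallskip
\noindent\emph{Size.} For $\alpha<\beta$, the $\alpha$-th iterand is forced to
have size at most $\mu$. So a name for an element of it is specified by a
function from an antichain of $\P_\alpha$ to $\mu$, and there are at most
$\mu^\kappa=\mu$ of these. Hence $|\P_\beta|\leq\nu^{<\kappa}=\nu$.

\smallskip
Now force with $\P_\lambda$, and let $\varphi_\beta$ be the slalom added at
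stage $\beta$. By the chain condition, each $f\in\kk$ appears at a stage below
$\lambda$, and so is captured by $\varphi_\beta$ for all large enough
$\beta<\lambda$. Thus $\mfd_h(\in^*)\leq\lambda$, and
$\mfb_h(\in^*)\geq\lambda$ because $\lambda$ is regular.
Fact~\ref{fact:bounds} gives $\mfb_h(\in^*)=\mfd_h(\in^*)=\lambda\leq2^\kappa$,
and therefore $2^\kappa=\mu\cdot\lambda$.
\end{proof}

All that we need to know about supercompactness is the following.

\begin{theorem}[Laver \cite{Laver}]
If $\kappa$ is supercompact, there is a forcing extension in which $\kappa$ is
supercompact and remains so after any ${<}\kappa$-directed closed forcing.
\end{theorem}

\begin{corollary}
Let $\kappa$ be supercompact and let $\xi<\kappa$ be a successor ordinal. Each
of the following holds in a forcing extension in which $\kappa$ is supercompact.
\begin{enumerate}
\item $\mfb_{\id^{+\xi}}(\in^*)=\kappa^{+\xi+1}$.
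\item $\mfd_{\id^{+\xi}}(\in^*)=\kappa^+$ and $2^\kappa=\kappa^{+\xi}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Over Laver's model, add $\kappa^{+\xi}$ Cohen subsets of $\kappa$, and then
collapse $2^\kappa$ to the regular cardinal $\kappa^{+\xi}$ with conditions of
size less than $\kappa^{+\xi}$. Now $2^\kappa=\kappa^{+\xi}$. Apply
Theorem~\ref{thm:iteration}, with $\lambda=\kappa^{+\xi+1}$ for (1) and
$\lambda=\kappa^+$ for (2). All three steps are ${<}\kappa$-directed closed,
hence so is their composition, and $\kappa$ stays supercompact.
\end{proof}

Taking $\xi=1$ in (1) and $\xi=2$ in (2) gives the last theorem of the
introduction. By Theorem~\ref{thm:main}, the first of these models satisfies
$\mfb_\kappa(\in^*)=\kappa^+<\kappa^{++}=\mfb_{\id^+}(\in^*)$.

\begin{remark}
Benhamou and Switzer observe that their bounds prevent localization forcing from
being made directed closed in general. The assumption
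$2^\kappa\leq\kappa^{+\xi}$ is exactly what avoids this obstacle. Suppose that
it fails in Laver's model. Then no cardinal preserving, ${<}\kappa$-directed
closed forcing adds an $\id^{+\xi}$-slalom capturing all ground model functions,
as Lemma~\ref{lem:count} shows when applied in the extension to the functions
$f_X$ of the ground model.
\end{remark}

\end{document}
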